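# The Suslin hypothesis for compact spaces supporting a measure is consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodulin-Nadzieja and Plebanek used Martin's axiom to construct a non-separable compact space that supports a measure and does not map continuously onto $[0,1]^{\omega_1}$. They asked whether such a space exists in ZFC. We show that its existence is independent of ZFC. After adding $\omega_2$ random reals to any model, every non-separable compact space supporting a measure maps onto $[0,1]^{\omega_2}$. In the random model, a compact space contains no copy of $\beta\omega$ if and only if every Radon probability on it has a uniformly distributed sequence in its support. We also settle the three problems in the final section of their paper.

## 1. Introduction

All spaces are Hausdorff. A *measure* on a compact space is a Radon probability measure. A space *supports* a measure if all its nonempty open sets have positive measure. "Maps onto" always refers to a continuous surjection. We write $\mathcal N_\kappa$ for the null ideal of the product measure on $2^\kappa$, $\mathcal N=\mathcal N_\omega$, and $\mathcal M$ for the meagre ideal.

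Todorčević [To] refuted the "ultimate version" of Suslin's hypothesis: in ZFC there is a non-separable ccc compact space that does not map onto $[0,1]^{\omega_1}$. Borodulin-Nadzieja and Plebanek [BP] considered the measure-theoretic version:

> $(\mathrm{SH}_m)$ Every compact space that supports a measure and does not map onto $[0,1]^{\omega_1}$ is separable.

### Previous results

The statement $\mathrm{SH}_m$ is known to fail under each of the following hypotheses.

* CH (Kunen [K1]), and more generally $\operatorname{cov}(\mathcal N_{\omega_1})=\omega_1$ (Kunen and van Mill [KvM]).
* Martin's axiom [BP, Theorem 3.3]. The example has countable $\pi$-character and maps to $2^\omega$ with all fibers homeomorphic to ordinals.
* $\operatorname{add}(\mathcal N)=\operatorname{non}(\mathcal M)$ (Borodulin-Nadzieja and Inamdar [BI]). They remark that $\operatorname{non}(\mathcal M)$ can be replaced by a certain cardinal between $\operatorname{cov}(\mathcal N)$ and $\operatorname{non}(\mathcal M)$, which equals $\operatorname{cov}(\mathcal N)$ when $\operatorname{cov}(\mathcal N)<\mathfrak b$.

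In the other direction, [BP, Theorem 5.5] shows that compact spaces of $\pi$-character at most $\omega_1$ supporting a measure are separable under the axiom
$$(\Re)\qquad \mathfrak c=\omega_2,\quad \operatorname{non}(\mathcal N)=\omega_1,\quad \operatorname{cov}(\mathcal N_{\omega_2})=\omega_2 .$$
This axiom holds in the *random model*, obtained by adding $\omega_2$ random reals to a model of CH.

Whether $\mathrm{SH}_m$ is consistent is asked in [BP, Problem 1.1], where the random model is suggested as a candidate, and again in [BI, Section 5]. To my knowledge the question has remained open.

### New results

For an uncountable cardinal $\kappa$, let $S(\kappa)$ say that $2^\kappa$ has a Sierpiński set of size $\kappa$:

> $S(\kappa)$: there are points $x_\alpha\in2^\kappa$, $\alpha<\kappa$, such that $\{\alpha:x_\alpha\in N\}$ is countable for every $N\in\mathcal N_\kappa$.

This holds after adding $\kappa$ random reals to any model (Lemma 2.1). A sequence $(z_n)$ in $K$ is *uniformly distributed* for a measure $\mu$ if $\frac1N\sum_{n<N}g(z_n)\to\int g\,d\mu$ for every $g\in C(K)$.

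**Theorem A.** *Assume $S(\kappa)$, where $\kappa\ge\omega_2$ has uncountable cofinality. If a compact space $K$ does not map onto $[0,1]^\kappa$, then every measure on $K$ has a uniformly distributed sequence contained in its support. In particular, every compact space supporting a measure is separable or maps onto $[0,1]^\kappa$.*

Thus $\mathrm{SH}_m$ holds after adding $\omega_2$ random reals to any model, and so it is independent of ZFC. For $\kappa=\mathfrak c$ we obtain an exact characterization.

**Corollary B.** *Assume $\mathfrak c>\omega_1$ and $S(\mathfrak c)$, as in the random model. Let $K$ be compact.*

1. *The following are equivalent:*
   * *(i) $K$ does not map onto $[0,1]^{\mathfrak c}$;*
   * *(ii) $K$ contains no copy of $\beta\omega$;*
   * *(iii) every measure on $K$ has a uniformly distributed sequence in its support;*
   * *(iv) every measure on $K$ has separable support.*
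2. *If $K$ is non-separable and supports a measure, then $K$ maps onto $[0,1]^{\mathfrak c}$ and has a point of $\pi$-character at least $\mathfrak c$.*
3. *If $K$ is infinite and $C(K)$ is a Grothendieck space, then $\ell_\infty$ is a quotient of $C(K)$.*

In the random model, part 2 strengthens [BP, Theorem 5.5]. The conclusion of part 3 was known under $\mathfrak p=\mathfrak c>\omega_1$ [HLO] and fails under CH [Ta]. In the random model it was known that infinite Boolean algebras with the Grothendieck property have size at least $\mathfrak c$ [SZ].

We also give a construction of counterexamples to $\mathrm{SH}_m$, with two applications.

**Theorem C.** *After adding $\omega_1$ random reals to a model of $\mathrm{MA}+\mathfrak c=\omega_2$, the axiom $(\Re)$ holds, and there is a non-separable compact space that supports a measure and maps to $2^\omega$ with scattered fibers. In particular, $(\Re)$ does not imply $\mathrm{SH}_m$.*

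All the hypotheses listed above as refuting $\mathrm{SH}_m$ are false under $(\Re)$.

**Theorem D.** *If $\operatorname{add}(\mathcal N)=\operatorname{cov}(\mathcal N)$, there is a non-separable compact space of countable $\pi$-character that supports a measure and maps to $2^\omega$ with all fibers homeomorphic to ordinals.*

This is the conclusion of [BP, Theorem 3.3]. The gain over [BI] is modest: the additional case is $\operatorname{add}(\mathcal N)=\operatorname{cov}(\mathcal N)=\mathfrak b$. The space in [BI] is also a remainder of $\omega$, a property we do not consider.

These results settle the problems in [BP, Section 6], numbered as in the arXiv version.

* **Problem 6.1** asks whether $(\Re)$ implies $\mathrm{SH}_m$. It does not, by Theorem C.
* **Problem 6.2** asks for a non-separable compact space supporting a measure and having scattered fibers over $2^\omega$. There is no ZFC example (Corollary 5.1).
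* **Problem 6.4** asks whether, consistently, every compact space supporting a (nonatomic) normal measure maps onto $[0,1]^{\omega_1}$. The answer is yes (Corollary 5.1).

## 2. Preliminaries

Let $\lambda_I$ be the completed product measure on $2^I$ and $\mathfrak B_I$ its measure algebra, and put $\lambda=\lambda_\omega$. Every $\lambda_I$-null set lies in a Baire null set, and Baire sets depend on countably many coordinates. We use the following classical theorems.

**Hajnal's free set theorem** [Haj]. If $\kappa\ge\omega_2$ and $S_\beta\subseteq\kappa$ is countable for each $\beta<\kappa$, there is $H\subseteq\kappa$ of size $\kappa$ such that $\alpha\notin S_\beta$ for all distinct $\alpha,\beta\in H$.

**Maharam's theorem** [F, Chapter 33]. Let $\kappa$ be infinite. A probability algebra of Maharam type at most $\kappa$ has a measure-preserving embedding into $\mathfrak B_\kappa$. One of type greater than $\kappa$ has a principal ideal which, with the normalized measure, is isomorphic to $\mathfrak B_\theta$ for some $\theta>\kappa$.

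**The lifting theorem** [F, Chapter 34]. In a complete probability space there is an algebra of measurable sets containing exactly one member of each equivalence class modulo null sets.

**Tkachenko's theorem** ([Tk]; see [BP, Proposition 3.1]). If a compact space $K$ maps onto $[0,1]^{\omega_1}$ and $f:K\to2^\omega$ is continuous, then some fiber of $f$ maps onto $[0,1]^{\omega_1}$. In particular, that fiber is not scattered.

Adding $\kappa$ random reals means forcing with $\mathfrak B_\kappa$. This forcing is ccc. If $r\in2^I$ is $\mathfrak B_I$-generic over $V$, the following facts are standard [K2].

* The point $r$ avoids every Baire null set coded in $V$.
* Every point of $2^\omega$ in $V[r]$ has the form $h(r\restriction I_0)$, where $I_0\in V$ is countable and $h$ is a Borel map coded in $V$.
* For every name for a null subset of $2^J$, where $J\in V$, there is a Baire null set $Z\subseteq2^I\times2^J$ in $V$ such that the named set is forced to lie in the section $Z_r=\{y:(r,y)\in Z\}$.

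**Lemma 2.1** (folklore). *For uncountable $\kappa$, adding $\kappa$ random reals forces $S(\kappa)$.*

*Proof.* Take $I=\kappa\times\kappa$. For $u\in 2^I$ let $u_\alpha\in2^\kappa$ be its $\alpha$-th row. Let $Z\subseteq2^I\times2^\kappa$ be a Baire null set in $V$. For all but countably many $\alpha$, the set $Z$ does not depend on the $\alpha$-th row of the first factor. For such $\alpha$ the set $\{u:(u,u_\alpha)\in Z\}$ is null by Fubini's theorem, so $r_\alpha\notin Z_r$. Thus the rows of $r$ witness $S(\kappa)$. ∎

## 3. Orbits and free sets

Throughout Sections 3 and 4 we assume $S(\kappa)$, where $\kappa\ge\omega_2$ and $\operatorname{cf}\kappa>\omega$.

The plan is to produce $\kappa$ candidates for a uniformly distributed sequence. If they all fail, each failure has a witness. Hajnal's theorem lets us assume that each candidate behaves correctly on the whole algebra generated by the witnesses for the other candidates. This forces many witnesses to be independent.

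Let $G=(\mathbb R/\mathbb Z)^\kappa$, with the completed product measure $m$. Binary expansion gives a measure-preserving map $2^\kappa\cong(2^\omega)^\kappa\to G$. So we may fix points $x_\alpha\in G$, $\alpha<\kappa$, such that
$$\{\alpha:x_\alpha\in N\}\text{ is countable whenever }m(N)=0. \tag{1}$$

Fix also an algebra $\mathcal L$ of subsets of $G$ given by the lifting theorem. Then $(\mathcal L,m)$ is isomorphic to $\mathfrak B_\kappa$, and every nonempty member of $\mathcal L$ has positive measure.

By (1), the map $\alpha\mapsto x_\alpha(0)$ is countable-to-one, so $\kappa\le\mathfrak c$. Choose reals $a_\xi$, $\xi<\kappa$, which together with $1$ are linearly independent over $\mathbb Q$. Let $a\in G$ be the corresponding point. For $x\in G$, a bounded function $u$ on $G$, and $D\subseteq G$, put
$$M^x_N(u)=\frac1N\sum_{n<N}u(x+na),\qquad \overline d_x(D)=\limsup_N M_N^x(1_D).$$

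Every nontrivial character $\chi$ of $G$ has $\chi(a)\neq1$, so $M^x_N(\chi)\to0$. By the Stone–Weierstrass theorem,
$$M_N^x(u)\to\int u\,dm\qquad\text{for all }x\in G\text{ and }u\in C(G). \tag{2}$$
Since $C(G)$ is dense in $L^1(m)$, it follows that the rotation $x\mapsto x+a$ is ergodic.

Let $\mathcal A_x$ be the family of measurable sets $B\subseteq G$ such that for every $\varepsilon>0$ there is a continuous $u:G\to[0,1]$ with
$$\int|1_B-u|\,dm<\varepsilon\qquad\text{and}\qquad\limsup_NM^x_N(|1_B-u|)<\varepsilon .$$

**Lemma 3.1.**

(a) *The family $\mathcal A_x$ is an algebra of sets, and $M_N^x(1_B)\to m(B)$ for every $B\in\mathcal A_x$.*

(b) *Every measurable set $B$ belongs to $\mathcal A_{x_\alpha}$ for all but countably many $\alpha$.*

(c) *For all $x\in G$ and $D\subseteq G$ there is a measurable set $P$ with $m(P)\ge\overline d_x(D)$ such that every $C\in\mathcal A_x$ with $m(C\cap P)>0$ meets $D$.*

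*Proof.* (a) Clearly $G\in\mathcal A_x$. For complements, replace $u$ by $1-u$. For intersections, use
$$|1_B1_C-uv|\le|1_B-u|+|1_C-v|.$$
If $u$ is as in the definition, then (2) gives $\limsup_N|M^x_N(1_B)-m(B)|\le2\varepsilon$.

(b) Choose continuous $u_k:G\to[0,1]$ with $\int|1_B-u_k|\,dm<1/k$. By Birkhoff's ergodic theorem, almost every $x$ satisfies $\lim_NM^x_N(|1_B-u_k|)<1/k$ for all $k$. For these $x$ we have $B\in\mathcal A_x$. Now apply (1).

(c) The family $\mathcal J=\{C\in\mathcal A_x:C\cap D=\emptyset\}$ is closed under finite unions. By (a), each of its members has measure at most $1-\overline d_x(D)$. Take an increasing sequence $C_n\in\mathcal J$ with $m(C_n)\to\sup_{C\in\mathcal J}m(C)$, and put $P=G\setminus\bigcup_nC_n$. Then $m(P)\ge\overline d_x(D)$. If $C\in\mathcal J$, then $C\cup C_n\in\mathcal J$ has measure at least $m(C\cap P)+m(C_n)$. Letting $n\to\infty$ gives $m(C\cap P)=0$. ∎

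**Lemma 3.2.** *For each $\beta<\kappa$ let $\mathcal E_\beta$ be a finite family of measurable subsets of $G$. There is $H\subseteq\kappa$ of size $\kappa$ such that, for each $\alpha\in H$, the algebra generated by $\bigcup_{\beta\in H\setminus\{\alpha\}}\mathcal E_\beta$ is contained in $\mathcal A_{x_\alpha}$.*

*Proof.* The sets $S_\beta=\{\alpha:\mathcal E_\beta\not\subseteq\mathcal A_{x_\alpha}\}$ are countable by Lemma 3.1(b). Apply Hajnal's theorem, and use the fact that $\mathcal A_{x_\alpha}$ is an algebra. ∎

**Lemma 3.3.** *If $q_\beta$, $\beta<\kappa$, are nonzero elements of a probability algebra, there is $H'\subseteq\kappa$ of size $\kappa$ such that all finite meets of the $q_\beta$, $\beta\in H'$, are nonzero.*

*Proof.* The closed subalgebra generated by the $q_\beta$ has type at most $\kappa$, so we may assume $q_\beta\in\mathcal L$. Take $H$ from Lemma 3.2 for $\mathcal E_\beta=\{q_\beta\}$, and fix $\alpha\in H$.

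By Lemma 3.1(a), the countable set $\{x_\alpha+na:n\in\omega\}$ meets $q_\beta$ for every $\beta\in H\setminus\{\alpha\}$. Since $\operatorname{cf}\kappa>\omega$, one of its points belongs to $q_\beta$ for $\kappa$ many $\beta$. Finite intersections of these sets are nonempty members of $\mathcal L$. ∎

**Lemma 3.4.** *Let $K$ be compact, let $\mathfrak B$ be a probability algebra, and let $e:\operatorname{Bor}(K)\to\mathfrak B$ be a Boolean homomorphism. Let $|H|=\kappa$. For $\alpha\in H$, let $F^0_\alpha,F^1_\alpha\subseteq K$ be disjoint closed sets, put $b^i_\alpha=e(F^i_\alpha)$, and let $q_\alpha\in\mathfrak B$ be nonzero.*

*Suppose that for every $\alpha\in H$ and every $c$ in the subalgebra generated by $\{b^0_\beta,b^1_\beta,q_\beta:\beta\in H\setminus\{\alpha\}\}$,*
$$c\wedge q_\alpha\ne0\quad\Longrightarrow\quad c\wedge b^0_\alpha\neq0\ \text{ and }\ c\wedge b^1_\alpha\ne0. \tag{3}$$
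*Then $K$ maps onto $[0,1]^\kappa$.*

*Proof.* By Lemma 3.3 we may shrink $H$, keeping its size, so that all finite meets of the $q_\alpha$ are nonzero. Take distinct $\alpha_1,\dots,\alpha_n\in H$ and any $i_1,\dots,i_n\in\{0,1\}$. For $0\le k\le n$ put
$$c_k=\bigwedge_{j\le k}b^{i_j}_{\alpha_j}\wedge\bigwedge_{j>k}q_{\alpha_j}.$$
Then $c_0\ne0$. By (3) for $\alpha_k$, if $c_{k-1}\neq0$ then $c_k\ne0$. Hence $c_n\ne0$, and so $\bigcap_{j\le n}F^{i_j}_{\alpha_j}\neq\emptyset$.

Let $L=\bigcap_{\alpha\in H}(F^0_\alpha\cup F^1_\alpha)$. The map $L\to2^H$ whose $\alpha$-th coordinate equals $i$ on $L\cap F^i_\alpha$ is continuous, and it is onto by compactness. So $L$ maps onto $[0,1]^\kappa$. Extend this map to $K$ coordinatewise by Tietze's theorem. ∎

## 4. Proof of Theorem A

Let $\mu$ be a measure on $K$ with no uniformly distributed sequence in its support. We show that $K$ maps onto $[0,1]^\kappa$. By Tietze's theorem we may replace $K$ by the support of $\mu$.

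### Case 1: $\mu$ has Maharam type at most $\kappa$

By Maharam's theorem there is a Boolean homomorphism $e:\operatorname{Bor}(K)\to\mathcal L$ with $m(e(E))=\mu(E)$ for all $E$. For $y\in G$, the closed sets $F\subseteq K$ with $y\in e(F)$ have the finite intersection property. Choose a point $\varphi(y)$ in their intersection. Then
$$e(F)\subseteq\varphi^{-1}[F]\ \text{ for closed }F,\qquad \varphi^{-1}[U]\subseteq e(U)\ \text{ for open }U, \tag{4}$$
where the second inclusion follows from the first by taking complements.

Fix $\alpha<\kappa$. The sequence $(\varphi(x_\alpha+na))_n$ is not uniformly distributed. After rescaling a witnessing function, and replacing $g$ by $1-g$ if necessary, we obtain a continuous $g:K\to[0,1]$ with
$$\limsup_NM^{x_\alpha}_N(g\circ\varphi)>\int g\,d\mu. \tag{5}$$

We claim that there are reals $s<t$ such that
$$\overline d_{x_\alpha}\big(\varphi^{-1}[\{g>t\}]\big)>\mu\{g>s\}. \tag{6}$$
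For every $k\geq 1$ we have the pointwise inequalities
$$g\le\frac1k+\frac1k\sum_{i=1}^k1_{\{g>i/k\}},\qquad \frac1k\sum_{i=1}^k1_{\{g>(i-1)/k\}}\le g+\frac1k .$$
If (6) failed for all $s<t$, these would give
$$\limsup_NM_N^{x_\alpha}(g\circ\varphi)\le\frac1k+\frac1k\sum_{i=1}^k\mu\Big\{g>\frac{i-1}k\Big\}\le\frac2k+\int g\,d\mu$$
for all $k$, contrary to (5). This proves the claim.

Put $F^0_\alpha=\{g\le s\}$, $F^1_\alpha=\{g\ge t\}$ and $b^i_\alpha=e(F^i_\alpha)$. By (4), $b^1_\alpha\supseteq\varphi^{-1}[\{g>t\}]$. Hence (6) yields
$$m(b^0_\alpha)+\overline d_{x_\alpha}(b^1_\alpha)>1 .$$
Apply Lemma 3.1(c) to $x_\alpha$ and $D=b^1_\alpha$, obtaining a set $P_\alpha$. Then $m(P_\alpha\cap b^0_\alpha)>0$. Let $q_\alpha$ be the member of $\mathcal L$ that equals $P_\alpha\cap b^0_\alpha$ almost everywhere.

Having done this for every $\alpha$, take $H$ from Lemma 3.2 for $\mathcal E_\beta=\{b^0_\beta,b^1_\beta,q_\beta\}$. We verify (3).

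Let $\alpha\in H$, and let $c$ belong to the algebra generated by the $\mathcal E_\beta$ with $\beta\in H\setminus\{\alpha\}$. Then $c\in\mathcal L\cap\mathcal A_{x_\alpha}$. Suppose $c\cap q_\alpha\neq\emptyset$. This set belongs to $\mathcal L$, so it has positive measure; that is,
$$m(c\cap P_\alpha\cap b^0_\alpha)>0.$$
Thus $c$ meets $b^0_\alpha$. Since $c\in\mathcal A_{x_\alpha}$ and $m(c\cap P_\alpha)>0$, it also meets $b^1_\alpha$, by the choice of $P_\alpha$. So (3) holds, and Lemma 3.4 applies.

### Case 2: $\mu$ has Maharam type greater than $\kappa$

Given Lemma 3.3, this case is essentially a theorem of Plebanek [P], which extends work of Haydon [Hay]. We include the argument.

By Maharam's theorem, the normalized restriction $\nu$ of $\mu$ to some Borel set has measure algebra isomorphic to $\mathfrak B_\theta$, with $\theta>\kappa$. Regard $\nu$ as a measure on $K$, and let $e:\operatorname{Bor}(K)\to\mathfrak B_\theta$ be the resulting surjective homomorphism.

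For $\alpha<\kappa$, choose a Borel set $E_\alpha$ such that $e(E_\alpha)$ is the class of $\{y\in2^\theta:y(\alpha)=0\}$. Choose closed sets $F^0_\alpha\subseteq E_\alpha$ and $F^1_\alpha\subseteq K\setminus E_\alpha$, each of $\nu$-measure greater than $1/4$, and put $b^i_\alpha=e(F^i_\alpha)$.

Let $\sigma_\alpha$ be the automorphism of $\mathfrak B_\theta$ that flips coordinate $\alpha$. Both $b^0_\alpha$ and $\sigma_\alpha b^1_\alpha$ lie below $e(E_\alpha)$, which has measure $1/2$. Therefore
$$q_\alpha=b^0_\alpha\wedge\sigma_\alpha b^1_\alpha\ne0 .$$

The elements $b^0_\beta,b^1_\beta,q_\beta$ depend on a countable set $S_\beta\subseteq\theta$ of coordinates. Apply Hajnal's theorem to the sets $S_\beta\cap\kappa$, obtaining $H$. If $\alpha\in H$ and $c$ is as in Lemma 3.4, then $\sigma_\alpha c=c$. So $c\wedge q_\alpha\neq0$ implies both $c\wedge b^0_\alpha\ne0$ and
$$c\wedge b^1_\alpha=\sigma_\alpha(c\wedge\sigma_\alpha b^1_\alpha)\neq0 .$$
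Again Lemma 3.4 applies.

Finally, a uniformly distributed sequence meets every open set of positive measure. If it lies in the support, it is therefore dense in the support. This gives the last assertion of Theorem A. ∎

## 5. Consequences

**Proof of Corollary B.** Since $\operatorname{cf}\mathfrak c>\omega$, Sections 3 and 4 apply with $\kappa=\mathfrak c$.

*Part 1.* Theorem A gives (i)⇒(iii), and (iii)⇒(iv) was just noted. The remaining implications are classical. The space $\beta\omega$ maps onto the separable space $[0,1]^{\mathfrak c}$, so (i)⇒(ii) by Tietze's theorem.

Suppose that $K$ maps onto $[0,1]^{\mathfrak c}$. Every extremally disconnected compact space of weight at most $\mathfrak c$ embeds in this cube. By Gleason's theorem that such spaces are projective [G], the embedding lifts to an embedding into $K$. So $K$ contains $\beta\omega$. It also contains the Stone space of $\mathfrak B_\omega$, which is non-separable and supports a measure. Thus each of (ii) and (iv) implies (i).

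*Part 2.* The first assertion follows from Theorem A. For the second, let $K$ be non-separable and support $\mu$, and suppose that all its points have $\pi$-character less than $\mathfrak c$. Šapirovskiĭ's inequality $w(K)\le\pi\chi(K)^{c(K)}$ [Š] gives $w(K)\le\mathfrak c$, since $K$ is ccc. So $\mu$ has type at most $\mathfrak c$, and we have $e$ and $\varphi$ as in (4). For each $\alpha<\mathfrak c$ choose a nonempty open set $U_\alpha$ disjoint from $\{\varphi(x_\alpha+na):n\in\omega\}$.

Each nonempty open set $W$ is contained in $U_\alpha$ for only countably many $\alpha$. Indeed, take a closed $F\subseteq W$ with $\mu(F)>0$. By Lemma 3.1, for all but countably many $\alpha$ some point $x_\alpha+na$ lies in $e(F)\subseteq\varphi^{-1}[W]$.

Apply Lemma 3.3 to closed subsets of the $U_\alpha$ of positive measure. By compactness, some point $z$ belongs to $U_\alpha$ for $\mathfrak c$ many $\alpha$. By the preceding paragraph, every $\pi$-base at $z$ has size at least $\mathfrak c$. This is a contradiction.

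*Part 3.* The Grothendieck property says that weak\* convergent sequences in $C(K)^*$ converge weakly. It excludes nontrivial convergent sequences in $K$. So the infinite compact space $K$ is not scattered, and hence it carries a nonatomic measure $\mu$.

If $(z_n)$ were uniformly distributed for $\mu$, the measures $\frac1N\sum_{n<N}\delta_{z_n}$ would converge to $\mu$ weak\*. They would not converge weakly, since they give mass $1$ to the $\mu$-null set $\{z_n:n\in\omega\}$. So (iii) fails, and $K$ contains $\beta\omega$. Restriction maps $C(K)$ onto $C(\beta\omega)=\ell_\infty$. ∎

A measure is *normal* if it vanishes on closed nowhere dense sets.

**Corollary 5.1.** *Assume $S(\omega_2)$, and let $K$ be a compact space supporting a measure $\mu$.*

(a) *If there is a continuous map $K\to2^\omega$ with scattered fibers, then $K$ is separable.*

(b) *If $\mu$ is nonatomic and normal, then $K$ maps onto $[0,1]^{\omega_2}$.*

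*Proof.* Part (a) follows from Tkachenko's theorem and Theorem A. In (b), a countable dense set would be null, so it would lie in an open set of measure less than $1$. The complement of that open set would be nowhere dense and of positive measure. So $K$ is non-separable, and Theorem A applies. ∎

## 6. Counterexamples: Theorems C and D

The constructions in [To], [BP] and [BI] use well-ordered chains. We adapt this method so that it also works over $\omega_1\times\omega_2$. The scatteredness argument below is a known property of well-quasi-orders; compare [ABKR].

**Proposition 6.1.** *Let $P$ be a regular uncountable cardinal, or $\omega_1\times\omega_2$ with the coordinatewise order. Let $(C_j)_{j\in J}$ be clopen subsets of $2^\omega$, and let $A_p\subseteq J$, $p\in P$, be countable sets such that*

(a) *$\sum_{j\in A_p}\lambda(C_j)<\infty$ for each $p$;*

(b) *$A_p\setminus A_q$ is finite whenever $p\le q$;*

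(c) *for each $t\in2^\omega$ there is $p$ such that $t\in C_j$ for infinitely many $j\in A_p$.*

*Then there are a non-separable compact space $K$ supporting a measure and a continuous map $f:K\to2^\omega$ with scattered fibers. In particular, $K$ does not map onto $[0,1]^{\omega_1}$. If $P$ is a cardinal, the fibers are homeomorphic to ordinals and $K$ has countable $\pi$-character.*

*Proof.* For $A\subseteq J$ let $F(A)=2^\omega\setminus\bigcup_{j\in A}C_j$, a closed set. Put
$$\mathcal F_p=\{F(A):A\text{ is a cofinite subset of }A_p\},\qquad X_p=\bigcup\mathcal F_p .$$
Each $\mathcal F_p$ is countable, and $X_p$ consists of the points lying in $C_j$ for only finitely many $j\in A_p$. By (a) and the Borel–Cantelli lemma, $\lambda(X_p)=1$. By (c), $\bigcap_pX_p=\emptyset$.

Let $p\le q$, let $A$ be cofinite in $A_p$, and let $A'$ be cofinite in $A_q$. By (b), the set $A'\cap A_p$ is cofinite in $A_p$, and $A\setminus A'$ is finite. Considering $F(A'\cap A_p)$ and the clopen set $F(A\setminus A')$, we obtain:

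(I) Every member of $\mathcal F_q$ is contained in a member of $\mathcal F_p$. In particular, $X_q\subseteq X_p$.

(II) For $F\in\mathcal F_p$ and $F'\in\mathcal F_q$ there is a clopen set $U\supseteq F$ with $F\cap F'=U\cap F'$.

Let $\mathfrak A$ be the subalgebra of $\mathfrak B_\omega$ generated by the clopen sets and $\bigcup_p\mathcal F_p$; we use the same letter for a set and its class. Let $K$ be the Stone space of $\mathfrak A$. Since $\lambda$ is strictly positive on $\mathfrak A$, the space $K$ supports a measure.

For $z\in K$, let $f(z)$ be the point of $2^\omega$ all of whose clopen neighbourhoods belong to $z$. The map $f$ is continuous. If $F\in\mathcal F_p$ and $F\in z$, then $f(z)\in F$, because $F$ is closed.

*Non-separability.* Given $z_n\in K$, $n\in\omega$, choose $p_n$ with $f(z_n)\notin X_{p_n}$. Let $p$ be an upper bound of the $p_n$, and take $F\in\mathcal F_p$ of positive measure. By (I), no $f(z_n)$ lies in $F$. So $F$ determines a nonempty clopen subset of $K$ containing no $z_n$.

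*Fibers.* Let
$$D(z)=\{p\in P:z\text{ contains a member of }\mathcal F_p\}.$$
By (I), $D(z)$ is downward closed. By (II) with $q=p$, every $F\in\mathcal F_p$ satisfies
$$F\in z\iff f(z)\in F\ \text{ and }\ p\in D(z). \tag{7}$$

Fix $t\in2^\omega$. By (7), the map $D:f^{-1}(t)\to2^P$ is injective. It is also continuous. Indeed, the set $\{z\in f^{-1}(t):p\in D(z)\}$ is empty if $t\notin X_p$. Otherwise it equals $\{z\in f^{-1}(t):F\in z\}$ for any $F\in\mathcal F_p$ containing $t$. So each fiber is homeomorphic to a closed subspace of the space $\mathcal D\subseteq2^P$ of downward closed sets.

If $P$ is a cardinal $\gamma$, then $\mathcal D$ is homeomorphic to $\gamma+1$. Its closed subspaces are homeomorphic to ordinals.

Now let $P=\omega_1\times\omega_2$. This order is well-founded. It has no infinite antichain, since along an antichain the second coordinates decrease as the first coordinates increase. So for $E\in\mathcal D$ the set $P\setminus E$ has finitely many minimal elements, and a set $E'\in\mathcal D$ is contained in $E$ exactly when it omits them. Hence $\{E'\in\mathcal D:E'\subseteq E\}$ is open. By compactness and Zorn's lemma, every nonempty closed subset of $\mathcal D$ has a $\subseteq$-minimal element, and this element is isolated in it. Thus $\mathcal D$ is scattered.

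In both cases Tkachenko's theorem shows that $K$ does not map onto $[0,1]^{\omega_1}$.

*The $\pi$-character.* Let $P$ be a cardinal and $z\in K$. Choose $q$ with $f(z)\notin X_q$. If $p>q$ and $F\in\mathcal F_p$, then $f(z)\notin F$, so some clopen set belonging to $z$ is disjoint from $F$. Therefore every element of $z$ contains an element $B\in z$ of the algebra generated by the clopen sets and $\bigcup_{p\le q}\mathcal F_p$.

Since $\lambda(X_q)=1$, there is $F'\in\mathcal F_q$ with $\lambda(B\cap F')>0$. By (II), $B\cap F'=U\cap F'$ for some clopen $U$. So the nonzero elements $U\cap F'$, with $U$ clopen and $F'\in\mathcal F_q$, give a countable $\pi$-base at $z$. ∎

Let $Y$ be a Cantor cube with a countably infinite set of coordinates. Call a family of clopen subsets of $Y$ *summable* if the sum of the measures of its members is finite. The next lemma is standard.

**Lemma 6.2.** *Let $N\subseteq Y$ be null, and let $\mathcal S$ be a collection of fewer than $\operatorname{add}(\mathcal N)$ summable families. There is a summable family $B$ such that $A\setminus B$ is finite for all $A\in\mathcal S$, and each point of $N$ lies in infinitely many members of $B$.*

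*Proof.* Write $w(A)$ for the sum of the measures of the members of $A$. Express each $A\in\mathcal S$ as $\bigcup_nh_A(n)$, where $h_A(n)$ is finite and $w(h_A(n))\le4^{-n}$ for $n\ge1$.

The functions $h_A$ take values in a fixed countable set, and there are fewer than $\operatorname{add}(\mathcal N)$ of them. By Bartoszyński's characterization of $\operatorname{add}(\mathcal N)$ [BJ, Theorem 2.3.9], there are sets $T(n)$ of size at most $2^n$ such that, for each $A$, we have $h_A(n)\in T(n)$ for all but finitely many $n$. Then
$$B_0=\bigcup_n\bigcup\{s\in T(n):w(s)\le4^{-n}\}$$
is summable, and $A\setminus B_0$ is finite for each $A\in\mathcal S$.

Choose open sets $O_n\supseteq N$ of measure less than $2^{-n}$, and partition each into nonempty clopen sets. The family $B_1$ of all these pieces is summable. Every point of $N$ lies in pieces of arbitrarily small positive measure, hence in infinitely many pieces. Put $B=B_0\cup B_1$. ∎

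**Proof of Theorem D.** The cardinal $\gamma=\operatorname{add}(\mathcal N)=\operatorname{cov}(\mathcal N)$ is regular and uncountable. Cover $2^\omega$ by null sets $N_\alpha$, $\alpha<\gamma$. Recursively obtain $A_\alpha$ by applying Lemma 6.2 to $N_\alpha$ and $\{A_\beta:\beta<\alpha\}$. Now apply Proposition 6.1 with $P=\gamma$, with $J$ the family of clopen sets, and with $C_j=j$. ∎

**Proof of Theorem C.** Let $V\models\mathrm{MA}+\mathfrak c=\omega_2$. Then $\operatorname{add}(\mathcal N)=\operatorname{cov}(\mathcal N_{\omega_2})=\omega_2$ in $V$. Let $r\in2^{\omega_1}$ be $\mathfrak B_{\omega_1}$-generic over $V$.

*The construction in $V$.* Let $J$ be the family of clopen subsets of $2^{\omega_1}\times2^\omega$. For $\xi<\omega_1$, let $J_\xi$ consist of those members of $J$ that depend, in the first factor, only on coordinates below $\xi$. We identify $J_\xi$ with the clopen algebra of $2^\xi\times2^\omega$. For each $\xi$, enumerate the Borel maps $2^\xi\to2^\omega$ as $h_{\xi,\alpha}$, $\alpha<\omega_2$. Their graphs are null by Fubini's theorem.

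By recursion on the well-founded order $P=\omega_1\times\omega_2$, choose summable families $A_{\xi,\alpha}\subseteq J_\xi$ such that

* $A_{\eta,\beta}\setminus A_{\xi,\alpha}$ is finite whenever $(\eta,\beta)<(\xi,\alpha)$;
* each point of the graph of $h_{\xi,\alpha}$ lies in infinitely many members of $A_{\xi,\alpha}$.

Lemma 6.2 permits this, because $(\xi,\alpha)$ has at most $\omega_1$ predecessors and their families are all contained in $J_\xi$.

*The space in $V[r]$.* For $j\in J$, let $C_j$ be the section $j_r$, a clopen subset of $2^\omega$. We check the hypotheses of Proposition 6.1. Condition (b) holds by construction. The function $u\mapsto\sum_{j\in A_p}\lambda(j_u)$ is coded in $V$ and has finite integral. So it is finite at $r$, which is (a).

For (c), write a given $t\in2^\omega\cap V[r]$ as $h_{\xi,\alpha}(r\restriction\xi)$. Consider the Borel set of those $u\in2^\xi$ for which $(u,h_{\xi,\alpha}(u))$ lies in only finitely many members of $A_{\xi,\alpha}$. This set is empty in $V$, so $r\restriction\xi$ avoids it. Hence $t\in C_j$ for infinitely many $j\in A_{\xi,\alpha}$. Proposition 6.1 now gives the required space.

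*The axiom $(\Re)$ in $V[r]$.* Counting names gives $\mathfrak c=\omega_2$. By Lemma 2.1, $S(\omega_1)$ holds, and projecting a witness to $2^\omega$ gives $\operatorname{non}(\mathcal N)=\omega_1$. The inequality $\operatorname{cov}(\mathcal N_{\omega_2})\le\mathfrak c$ holds in ZFC.

It remains to show that null sets $N_i\subseteq2^{\omega_2}$, $i<\omega_1$, cannot cover $2^{\omega_2}$ in $V[r]$. Using names for these sets, choose in $V$ a sequence of Baire null sets $Z_i\subseteq2^{\omega_1}\times2^{\omega_2}$ with $N_i\subseteq(Z_i)_r$. By Fubini's theorem and $\operatorname{cov}(\mathcal N_{\omega_2})^V>\omega_1$, there is $y\in2^{\omega_2}\cap V$ such that $\{u:(u,y)\in Z_i\}$ is null for every $i$. The point $r$ avoids all these sets, so $y\notin\bigcup_iN_i$. ∎

**Remark.** Adding $\omega_2$ random reals to the same ground model gives $\mathfrak c=\omega_2$ and $S(\omega_2)$, and hence both $(\Re)$ and $\mathrm{SH}_m$. So $\mathrm{SH}_m$ is independent even of $\mathrm{ZFC}+(\Re)$. Since $S(\omega_1)$ holds in the model of Theorem C, the assumption $\kappa\ge\omega_2$ in Theorem A cannot be dropped. The exponent $\mathfrak c$ in Corollary B is also optimal, because the Stone space of $\mathfrak B_\omega$ has weight $\mathfrak c$.
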